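\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\Lambda}
\newcommand{\rL}{\rho_{\Lambda}}
\newcommand{\OMo}{\Omega_M^0}
\newcommand{\OLo}{\Omega_\Lambda^0}
\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cN}{{\cal N}}
\newcommand{\dd}{\partial_\perp}
\newcommand{\tk}{\tilde k}

\begin{document}

\begin{center}
{\large\bf RUNNING VACUUM AND TIME EVOLVING MASSES\\[1mm] IN AN INHOMOGENEOUS UNIVERSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\begin{quotation}
\noindent {\large\it \underline{Abstract}}.
In a homogeneous universe, a drift of the particle masses and of Newton's constant $G$ can be balanced by a running vacuum energy. Imposed point by point, the same balance ties the masses to the local density. We give a covariant action which avoids this. Every spatially flat running vacuum cosmology with evolving masses and $G$ is an exact solution, with $p_\CC=-\rL$. The generalized conservation law of these models becomes the source of an elliptic equation. For dust on toroidal slices we prove that all analytic constant mean curvature data of General Relativity (GR), with mean curvature in the cosmological range, have a unique local evolution. No additional data are needed. We then obtain four results valid at arbitrary density contrast. The force on a particle equals, at each instant, that of GR. The corrections to the evolution equations are bounded by the cosmic drift rates. The drift cannot be screened: in a dust and vacuum cosmology every clock sees at least $2/3$ of the cosmic rate. Finally, the relative acceleration of two test bodies is smaller than $c$ times the fractional drift rate of their mass ratio. We also derive the linear perturbation equations on all scales and the subhorizon growth factor in closed form.
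\end{quotation}

\newpage

\section{Introduction}

We do not know whether the energy density that accelerates the universe is constant, and the same can be said of the masses and couplings of particle physics. Fritzsch and Sol\`a proposed that the two questions are linked by the Bianchi identity\,\cite{FS}. In the account given in \cite{Sola}, the vacuum energy density runs with the Hubble rate, $\rL=\rL(H)$. This is compensated by a drift of the QCD scale, of the dark matter (DM) mass, or of $G$. The proposal has since been confronted with data and related to quantum field theory in curved spacetime\,\cite{FSN,SolaRev}.

In these works the mass drift is derived for a homogeneous universe. It is measured, however, on the Earth and in gas clouds, which do not expand. One needs to know what $H$ means there, and how a dense body obtains the energy to change its mass. The scalar field description of the running vacuum in \cite{Vacuumon} reproduces the expansion history but does not settle this. Moreover, a field that changes masses normally mediates a fifth force\,\cite{Uzan}. A recent study finds such a force even for a non-propagating cuscuton, and leaves open whether its foliation survives near a localized source\,\cite{Smith}.

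Here we extend the consistency result of \cite{Sola} to inhomogeneous, fully nonlinear configurations. The tools come from another line of work. The mean curvature was used as a time variable by York\,\cite{York}, and it defines the preferred slices of the cuscuton\,\cite{Cuscuton}. For constant $G$, our gravitational action is a form of the VCDM theory of De Felice, Doll and Mukohyama\,\cite{VCDM}. Its kinetic term is the conformal one of \cite{BRS}, and its constraint structure is of the type classified in \cite{Yao}. The closest work is that of De Felice and Mukohyama\,\cite{VCCDM}. They couple DM to a time dependent effective metric in VCDM, count the degrees of freedom and study linear perturbations. Their conformal case describes a running DM mass with an unmodified linear force. Constants that depend on a global clock have also been considered by Magueijo\,\cite{Magueijo}, in theories without a local Hamiltonian constraint.

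To our knowledge the following results are new: the local form of the generalized conservation law (Sect.\,3), the exact embedding of the scenarios of \cite{Sola}, including those with running $G$ (Sect.\,4), the nonlinear existence theorem (Sect.\,5), and the nonlinear bounds on local physics (Sect.\,6). Structure formation is treated in Sect.\,7.

\section{Dynamical vacuum and the local Bianchi identity}

We use signature $(-+++)$ and $c=1$, and write $\kappa=8\pi G>0$ and $\CC=\kappa\rL$. The flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) models of \cite{Sola} obey
\begin{equation}\label{FLRW}
3H^2=\kappa(\rho+\rL)\,,\qquad
\frac{d}{dt}\left[\kappa(\rho+\rL)\right]+3\kappa H(\rho+p)=0\,,
\end{equation}
where $\rho$ and $p$ refer to matter. In Scenario I of that paper $G$ is fixed, in Scenario II matter is conserved, and in Scenario III $\rL$ is fixed. We allow all parameters to run, and define the drift rates
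\begin{equation}
\gamma_s=\dot m_s/m_s\,,\qquad \gamma_G=\dot G/G\,,
\end{equation}
where $s$ labels the species. Any anomaly in the matter conservation law is attributed to the running of the parameters in the matter action.

Our standard example has constant $G$, dust with a common drift rate, and
\begin{equation}\label{RVM}
\rL(H)=\rL^0+\frac{3\nu}{\kappa}(H^2-H_0^2)\,,\qquad 0<|\nu|\ll1\,.
\end{equation}
Then $\rho\propto a^{-3(1-\nu)}$ and $m\propto a^{3\nu}$\,\cite{Sola}. Eliminating $a$ with Friedmann's equation,
\begin{equation}\label{mH}
m(H)=m^0\left[\frac{(1-\nu)H^2/H_0^2-\OLo+\nu}{\OMo}\right]^{-\nu/(1-\nu)}.
\end{equation}

Away from homogeneity $H$ must be replaced by some scalar $\chi$. Let $I_m$ be a covariant matter action whose masses and couplings are functions of $\chi$. Its invariance under diffeomorphisms gives, when the matter equations hold,
\begin{equation}\label{matterid}
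\nabla_\mu T^\mu{}_\nu=-q\,\partial_\nu\chi\,,\qquad
q\equiv-\frac{1}{\sqrt{-g}}\frac{\delta I_m}{\delta\chi}\,.
\end{equation}
For particles, $I_m=-\sum\int m_s(\chi)\,d\tau$ and $q=\sum_s n_sm_s'$. Here $n_s$ is the proper number density and a prime means $d/d\chi$.

Suppose that we keep Einstein's equations, $G_{\mu\nu}=\kappa(T_{\mu\nu}-\rL g_{\mu\nu})$, with constant $\kappa$. Their divergence is $(q+\rL')\,\partial_\nu\chi=0$. For one species, therefore,
\begin{equation}\label{slaving}
n\,m'(\chi)+\rL'(\chi)=0
\end{equation}
wherever $d\chi\neq0$, however $\chi$ is defined. In the standard example $m'\neq0$, so the local $n$ is the same function of $\chi$ as the background density is of $H$. Hence $m=m^0(n/n^0)^{-\nu}$, and matter held at fixed density shows no drift. In addition, (\ref{slaving}) gives $d(nm+\rL)=m\,dn$ for the total energy density and $d(-\rL)=-\nu m\,dn$ for the total pressure. The squared sound speed is thus
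\begin{equation}\label{cs}
c_s^2=-\nu\,.
\end{equation}
For $\nu>0$ short waves grow arbitrarily fast. For $\nu=-10^{-3}$ the matter has a sound speed of nearly $10^4$ km/s. This is the difficulty known from mass varying neutrinos and barotropic vacuum models\,\cite{AZK}.

A light canonical scalar $\varphi$ does not help. It mediates a force $(\partial_\varphi m_1)(\partial_\varphi m_2)/4\pi r^2$, whose ratio to the Newtonian force is
\begin{equation}\label{fifth}
\frac{2\gamma_1\gamma_2}{\kappa\dot\varphi^2}=\frac{2\gamma_1\gamma_2}{\kappa(\rho_\varphi+p_\varphi)}\,.
\end{equation}
At fixed drift this diverges as the vacuum equation of state is approached.

\section{An action for the running vacuum}

Let $\chi$ have a timelike gradient and decrease towards the future. Its level surfaces have unit normal $u_\mu=\partial_\mu\chi/\sqrt{-(\partial\chi)^2}$, metric $h_{ij}$ and scalar curvature $\cR$. We split their extrinsic curvature as $K_{ij}=A_{ij}+\frac13Kh_{ij}$, with $K=\nabla_\mu u^\mu$, and put $A^2=A_{ij}A^{ij}$. The action is
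\begin{equation}\label{action}
I=\int d^4x\sqrt{-g}\left\{\frac{\cR+A^2+6\chi^2+4u^\mu\partial_\mu\chi}{2\kappa(\chi)}-\rL(\chi)\right\}+I_m\,.
\end{equation}
It contains no parameters other than the running functions, which we take to be smooth. Up to a divergence, the spacetime curvature is $R=\cR+A^2-\frac23K^2$. For constant $\kappa$ the gravitational Lagrangian is therefore equivalent to
\begin{equation}
\frac{R}{2\kappa}-\rL(\chi)+\frac{(K-3\chi)^2}{3\kappa}\,.
\end{equation}
This is the VCDM Lagrangian\,\cite{VCDM,VCCDM}, with auxiliary field $-3\chi$ constant on the slices and with its algebraic multiplier eliminated.

General covariance implies that the equation for $\chi$ follows from those for the metric and matter, since $d\chi\neq0$. We may thus choose coordinates with $\chi=\chi(t)$, $\dot\chi<0$, before varying. Let $N$ and $N^i$ be the lapse and shift, $D_i$ the spatial covariant derivative, $\Delta=D^iD_i$, and $\dd=\partial_t-{\cal L}_{\vec N}$. We define $f=NK/3$ and $\sigma=f-N\chi$, so that
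\begin{equation}\label{hdot}
\dd h_{ij}=2N(A_{ij}+\chi h_{ij})+2\sigma h_{ij}\,.
\end{equation}
The energy density, momentum density and stress of matter relative to $u^\mu$ are denoted by $\rho$, $j_i$ and $S_{ij}$, with $S=S^i{}_i$.

In these coordinates the term $u^\mu\partial_\mu\chi$ contributes $2\sqrt h\,\dot\chi/\kappa$ to the Lagrangian density, independently of $N$, while $A_{ij}\propto1/N$. One finds $\delta I/\delta N=\sqrt h\,\cC/2\kappa$ and $\delta I/\delta N^i=\sqrt h\,\cM_i/\kappa$. The constraints are
\begin{equation}\label{constraints}
\cC\equiv\cR-A^2+6\chi^2-2\CC-2\kappa\rho=0\,,\qquad
\cM_i\equiv D_jA^j{}_i+\kappa j_i=0\,.
\end{equation}
To vary $h_{ij}$ we use $\delta A^2=N^{-1}A^j{}_i\,\dd(h^{ik}\delta h_{kj})$ and
\begin{equation}\label{deltaR}
\delta\cR=-\cR^{ij}\delta h_{ij}+D^iD^j\delta h_{ij}-\Delta(h^{ij}\delta h_{ij})\,.
\end{equation}
Integrating by parts, with $\dd\sqrt h=3f\sqrt h$, we get
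\begin{align}\label{varh}
\frac{2\kappa}{\sqrt h}\,h_{jk}\frac{\delta I}{\delta h_{ik}}={}&-\dd A^i{}_j-(3f-\gamma_G)A^i{}_j+D^iD_jN-N\cR^i{}_j+\kappa NS^i{}_j\nonumber\\
&+\delta^i_j\left[\tfrac12N(\cR+A^2+6\chi^2)-N\CC+2\dot\chi-\Delta N\right].
\end{align}
The trace-free (TF) part gives
\begin{equation}\label{Adot}
\dd A^i{}_j+(3N\chi+3\sigma-\gamma_G)A^i{}_j=\left[D^iD_jN-N\cR^i{}_j+\kappa NS^i{}_j\right]^{\rm TF}.
\end{equation}
For the trace we introduce the operator
\begin{equation}\label{L}
L=-\Delta+W\,,\qquad W=A^2+\frac\kappa2(\rho+S)+W_0\,,\qquad W_0=3\chi^2-\CC(\chi)\,.
\end{equation}
The trace of (\ref{varh}) equals $2(LN+3\dot\chi)+\frac12N\cC$. Hence
\begin{equation}\label{lapse}
LN=\bar W\,,\qquad \bar W\equiv-3\dot\chi>0\,.
\end{equation}

It remains to find $\sigma$. From (\ref{hdot}), (\ref{deltaR}), (\ref{Adot}) and the normal component of (\ref{matterid}),
\begin{align}
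\dd\cR&=2A^{ij}(D_iD_jN-N\cR_{ij})+\frac2ND_i(N^2D_jA^{ij})-2f\cR-4\Delta f\,,\nonumber\\
\dd A^2&=2A^{ij}(D_iD_jN-N\cR_{ij}+\kappa NS_{ij})+2(\gamma_G-3f)A^2\,,\\
\dd\rho&=-f(3\rho+S)-NA^{ij}S_{ij}-\frac1ND_i(N^2j^i)+q\dot\chi\,.\nonumber
\end{align}
We insert these in $\dd\cC$. The terms proportional to $f$ add up to
$f[-2\cR+6A^2+2\kappa(3\rho+S)]=f(4W-2\cC)$. Also $Lf=L\sigma-3\chi\dot\chi$ by (\ref{lapse}). Without using the constraints, we obtain
\begin{equation}\label{Cdot}
\dd\cC=\frac2ND_i(N^2\cM^i)-2f\cC+4L\sigma-2\cB\,,
\end{equation}
where
\begin{equation}\label{B}
\cB\equiv\dot\CC+\dot\kappa\rho+\kappa q\dot\chi+\gamma_GA^2\,.
\end{equation}
Every solution therefore satisfies
\begin{equation}\label{sigma}
L\sigma=\tfrac12\,\cB\,.
\end{equation}
For constant $G$, Einstein's equations would demand $\cB=0$ at each point, which is (\ref{slaving}). Here a local imbalance is allowed, and it determines $\sigma$.

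\section{Cosmological solutions with time evolving masses}

Take any solution of (\ref{FLRW}) with $H>0$, $\rho>0$ and $\rho+p>0$, in which matter obeys its own equations of motion with time dependent parameters. Differentiating Friedmann's equation gives $\dot H=-\kappa(\rho+p)/2<0$. All the parameters can thus be written as functions of $H$. Replace $H$ by $\chi$ in these functions and insert them in (\ref{action}).

{\it The given cosmology, with $\chi=H(t)$, is then an exact solution.} Indeed, $N=1$ and $\cR_{ij}=A_{ij}=j_i=\sigma=0$. The constraint $\cC=0$ is Friedmann's equation, while $\cM_i=0$ and (\ref{Adot}) hold trivially. Finally $W=\frac32\kappa(\rho+p)=-3\dot H$, which is (\ref{lapse}).

The meaning of $\cB$ is now clear. In FLRW, Eq.\,(\ref{matterid}) reads $\dot\rho+3H(\rho+p)=q\dot\chi$, so that
\begin{equation}
\cB=\frac{d}{dt}\left[\kappa(\rho+\rL)\right]+3\kappa H(\rho+p)\,.
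\end{equation}
In a general FLRW solution of (\ref{action}) with $N=1$, Eq.\,(\ref{sigma}) gives $H-\chi=\cB/2W$. The generalized conservation law is thus precisely the condition for $\chi$ to be the Hubble rate. If several species run differently, it holds for the relative abundances that were used to define the running functions. Other abundances give $H\neq\chi$ in general.

The construction covers Scenarios I--III and their mixtures, with or without radiation, and with independent rates for baryons and DM. It also covers the unification scenario of \cite{Sola}, in which the confinement scales follow the Planck mass and so drift at the rate $-\gamma_G/2$.

From now on we fix one such reference cosmology and denote its density and pressure by $\bar\rho$ and $\bar p$. We consider inhomogeneous solutions of the same action, with $\chi$ in the range of the reference Hubble rate, and label their slices so that $\chi(t)=H(t)$. Then
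\begin{equation}\label{W0}
W_0=\kappa\bar\rho>0\,,\qquad \bar W=\tfrac32\kappa(\bar\rho+\bar p)\,,
\end{equation}
and $\gamma_s(t)$, $\gamma_G(t)$ are the drift rates of the reference cosmology.

\section{Existence of inhomogeneous solutions}

We assume compact slices without boundary and $\rho+S\geq0$. Then $W\geq W_0>0$, so $L$ is elliptic, self-adjoint and positive, hence invertible. It also obeys the maximum principle
\begin{equation}\label{max}
Ly\geq0\quad\Longrightarrow\quad y\geq0\,,
\end{equation}
because at a negative minimum of $y$ one would have $-\Delta y\leq0$ and $Wy<0$. Similarly, at the minimum of $N$ Eq.\,(\ref{lapse}) gives $WN\geq\bar W$, so $N>0$.

Equations (\ref{constraints}) are the constraints of GR for a slice with extrinsic curvature $A_{ij}+\chi h_{ij}$. We shall prove the following. {\it Let the slices be three-tori, and let matter consist of finitely many dust species with positive masses and nonnegative densities. Then every real analytic solution of (\ref{constraints}) has, for some time interval, a spatially analytic evolution with $N>0$. It is unique in that class in the gauge $N^i=0$.} The data need not be close to FLRW.

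Let $\cN_s$ be the number of particles per coordinate volume, $P_{si}$ their momentum, $E_s=(m_s^2+h^{ij}P_{si}P_{sj})^{1/2}$ and $V_s^i=Nh^{ij}P_{sj}/E_s$. With $N^i=0$ the matter equations are
\begin{equation}\label{dust}
\dot\cN_s=-\partial_i(\cN_sV_s^i)\,,\qquad
\dot P_{si}=-V_s^j\partial_jP_{si}-E_s\partial_iN-\frac{N}{2E_s}P_{sj}P_{sk}\,\partial_ih^{jk}\,.
\end{equation}
The sources are
\begin{equation}
(\rho,\ j_i,\ S_{ij},\ q)=\sum_s\frac{\cN_s}{\sqrt h}\left(E_s,\ P_{si},\ \frac{P_{si}P_{sj}}{E_s},\ \frac{m_sm_s'}{E_s}\right).
\end{equation}
Thus $W$ and $\cB$ are analytic functions of the undifferentiated variables $Z=(h_{ij},A_{ij},\cN_s,P_{si})$. We {\it define} $N=L^{-1}\bar W$ and $\sigma=\frac12L^{-1}\cB$. Equations (\ref{hdot}), (\ref{Adot}) and (\ref{dust}) then form a closed system $\dot Z=F(t,Z)$. It preserves the symmetry and tracelessness of $A_{ij}$ and the sign of $\cN_s$.

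We use the abstract Cauchy-Kovalevskaya theorem\,\cite{Nishida}. Let $Y_r$, $0<r\leq r_0$, be a scale of Banach spaces, with $Y_r\subset Y_{r'}$ and $\|\cdot\|_{r'}\leq\|\cdot\|_r$ for $r'<r$. Suppose that, for small $|t|$, $F$ maps a ball of fixed radius about $Z_0$ in $Y_r$ continuously into $Y_{r'}$, and that
\begin{equation}\label{CK}
\|F(t,Z)-F(t,\tilde Z)\|_{r'}\leq\frac{C\,\|Z-\tilde Z\|_r}{r-r'}\,,\qquad
\|F(t,Z_0)\|_{r'}\leq\frac{C}{r_0-r'}\,.
\end{equation}
The theorem states that $\dot Z=F(t,Z)$, $Z(0)=Z_0$, has a unique local solution. Here $t=0$ labels the initial slice.

Let ${\sf H}^l$ be the Sobolev spaces of the torus. Let $X^l_r$ consist of the real periodic functions $b$ that extend holomorphically to $|{\rm Im}\,x|<r$, with finite norm $\sup_{|y|<r}\|b(\cdot+iy)\|_{{\sf H}^l}$. In three dimensions $X^l_r$ is an algebra for $l\geq2$, and multiplication by an element of $X^2_r$ is bounded on $X^1_r$. We define $Y_r$ by taking $h_{ij}$ in $X^3_r$ and the other variables in $X^2_r$. For small $r_0$ and a small ball, $h^{ij}$, the Christoffel symbols, $E_s^{\pm1}$, $W$ and $\cB$ are bounded Lipschitz functions of $Z$ with values in $X^2_r$, uniformly in $r$.

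The only nonlocal operation is $L^{-1}$. The initial operator is an isomorphism ${\sf H}^4\to{\sf H}^2$. Let $L_z$ denote $L$ with its coefficients translated by a complex vector $z$, $|{\rm Im}\,z|<r$. If $r_0$, $|t|$ and the ball are small, $L_z$ is close in operator norm to a real translate of the initial operator. By the Neumann series, $L_z^{-1}$ is uniformly bounded and holomorphic in $z$. For $b\in X^2_r$, the function $L_z^{-1}b(\cdot+z)$ is holomorphic in $z$ and equals $(L^{-1}b)(\cdot+z)$ for real $z$. So $L^{-1}:X^2_r\to X^4_r$ is bounded uniformly in $r$. It is Lipschitz in $Z$, because $L^{-1}-\tilde L^{-1}=L^{-1}(\tilde L-L)\tilde L^{-1}$.

It follows that $N$ and $\sigma$ lie in $X^4_r$. The expression for $\dot h_{ij}$ then lies in $X^2_r$ and the other components of $F$ lie in $X^1_r$, all with bounded Lipschitz dependence on $Z$. Each component has lost one derivative. Cauchy's estimate recovers it at the cost of a factor $C/(r-r')$. This proves (\ref{CK}).

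We must still check the constraints. By (\ref{Adot}), (\ref{lapse}) and the trace of (\ref{varh}), our solution has $\delta I/\delta h_{ij}=\sqrt h\,N\cC h^{ij}/12\kappa$. The action is invariant under time dependent spatial diffeomorphisms. At zero shift these act as $\delta N=\xi^i\partial_iN$, $\delta N^i=\dot\xi^i$ and $\delta h_{ij}=2D_{(i}\xi_{j)}$. Since the matter equations hold, the invariance gives
\begin{equation}\label{Mdot}
\partial_t\left(\frac{\sqrt h}{\kappa}\cM_i\right)=\frac{\sqrt h}{\kappa}\left[\frac12\,\cC\,\partial_iN-\frac16\,\partial_i(N\cC)\right].
\end{equation}
The last two terms of (\ref{Cdot}) cancel by the definition of $\sigma$. Hence (\ref{Cdot}) and (\ref{Mdot}) are a linear homogeneous first order system for $(\cC,\cM_i)$, with spatially analytic coefficients and zero initial data. By the uniqueness part of the same theorem, $\cC=\cM_i=0$. All the field equations therefore hold. Conversely, Sect.\,3 shows that any solution with zero shift satisfies $\dot Z=F(t,Z)$, which gives uniqueness. This completes the proof.

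The free data are exactly those of GR on a slice of constant mean curvature, so the running brings no new degree of freedom. This agrees with the Hamiltonian counting of \cite{VCDM,VCCDM}. Unlike (\ref{slaving}), the equations impose no relation between $\chi$ and the local density.

\section{Cosmic drift versus local gravity}

The four results of this section hold for every smooth solution with compact slices, for as long as it exists. We assume that
\begin{equation}\label{hyp}
\rho\geq0\,,\qquad S\geq0\,,\qquad |q\dot\chi|\leq\gamma_*(t)\,\rho\,.
\end{equation}
Any collection of particles satisfies (\ref{hyp}) with $\gamma_*=\max_s|\gamma_s|$, because $q\dot\chi=\sum\gamma_sn_sm_s$ and $\sum n_sm_s\leq\rho$. No weak field approximation is made.

\medskip
(i) {\it At each instant the force on a particle is that of GR.} Pick a slice and freeze all parameters at their values on it. By (\ref{constraints}), the state on that slice is an initial data set of GR with these constants. Raychaudhuri's equation for the GR evolution with $K=3\chi(t)$ is $3\dot\chi=\Delta N-WN$. This is (\ref{lapse}), whose solution is unique, so the two lapses agree on the slice. With the same choice of shift, the particle Hamiltonian
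\begin{equation}\label{Hp}
N\sqrt{m_s^2+h^{ij}P_iP_j}-N^iP_i
\end{equation}
is then the same in both theories at that instant. So are $\dot x^i$ and $\dot P_i$.

\medskip
(ii) {\it The departure from GR is bounded by the cosmic drift rates.} The evolution equations (\ref{hdot}) and (\ref{Adot}) differ from those of GR only by the terms $2\sigma h_{ij}$ and $(3\sigma-\gamma_G)A^i{}_j$. These contain no derivatives of $\sigma$. We claim that, at every point,
\begin{equation}\label{sigmabound}
|\sigma|\leq\Gamma\equiv\max\left\{\gamma_*+|\gamma_G|\,,\ \frac{|\dot\CC|}{2\kappa\bar\rho}\right\}.
\end{equation}
Indeed, (\ref{B}), (\ref{W0}) and (\ref{hyp}) give
\begin{equation}
\tfrac12|\cB|\leq\tfrac12|\gamma_G|A^2+(\gamma_*+|\gamma_G|)\frac{\kappa\rho}{2}+\frac{|\dot\CC|}{2\kappa\bar\rho}\,W_0\leq\Gamma\,W\,.
\end{equation}
Thus $L(\Gamma\pm\sigma)=\Gamma W\pm\cB/2\geq0$, and (\ref{max}) proves the claim. The source $\cB$ is large inside a dense body, but $W$ is large in the same proportion. In the standard example $\gamma_s=3\nu H$ and $\dot\CC=-3\nu H\kappa\bar\rho$, so that $|\sigma|\leq3|\nu|H$ at any density. If nothing runs, $\sigma=0$ and Einstein's equations hold exactly.

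\medskip
(iii) {\it The drift cannot be screened.} Let $\Phi$ be the solution of $(\Delta-\bar W)\Phi=W-\bar W$. In weak fields and well inside the horizon, $\Phi$ is the Newtonian potential. We have
\begin{equation}
L\,e^\Phi=e^\Phi\left[\bar W(1-\Phi)-D_i\Phi D^i\Phi\right]\leq\bar W\,,\qquad
L\,\frac{\bar W}{W_0}=\frac{W}{W_0}\,\bar W\geq\bar W\,.
\end{equation}
Comparing with $LN=\bar W$ by means of (\ref{max}), we obtain
\begin{equation}\label{Nbound}
e^\Phi\leq N\leq\frac32\left(1+\frac{\bar p}{\bar\rho}\right).
\end{equation}
An observer moving with speed $v$ relative to $u^\mu$ has $d\tau=N\sqrt{1-v^2}\,dt$. For any running quantity $\mu(\chi)$, such as the proton-electron mass ratio, it follows that
\begin{equation}\label{noscreen}
\left|\frac{d\ln\mu}{d\tau}\right|\geq\frac{2\bar\rho}{3(\bar\rho+\bar p)}\left|\frac{d\ln\mu}{dt}\right|.
\end{equation}
The prefactor is $2/3$ when the reference cosmology contains only dust and vacuum. For $v=0$, (\ref{Nbound}) also shows that the local rate is at most $e^{-\Phi}$ times the cosmic one. In scalar-tensor theories, relations of this kind have been obtained by matched asymptotic expansions or by assuming a weak fifth force\,\cite{Shaw}.

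\medskip
(iv) {\it The violation of universal free fall is bounded by the local drift.} A test particle of mass $m(\chi)$ and four-velocity $U^\mu$ has the acceleration $a_\mu=-(\delta_\mu^\nu+U_\mu U^\nu)\,\partial_\nu\ln m$. Here $\partial_\nu\ln m=-(\gamma/N)u_\nu$, with $\gamma=\dot m/m$. The projection of $u_\nu$ orthogonal to $U^\nu$ has length $v/\sqrt{1-v^2}$. For two bodies at the same event and with the same velocity, therefore,
\begin{equation}\label{Eotvos}
|a_1-a_2|=v\left|\frac{d}{d\tau}\ln\frac{m_1}{m_2}\right|,\qquad v<1\,.
\end{equation}
This identity uses only that the gradient of $\chi$ is timelike. The gradient of an ordinary scalar can be dominated by the static field of a nearby source. In the solutions of Sect.\,5 the gradient of $\chi$ is timelike however dense the source is.

\medskip
Let us see how the mechanism works at leading order in the field of a slowly moving body of mass $M$, at distances $r\ll H^{-1}$. Equations (\ref{constraints}), (\ref{lapse}) and (\ref{sigma}) become Poisson equations, with solutions
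\begin{equation}
h_{ij}\simeq\left(1+\frac{2GM}{r}\right)\delta_{ij}\,,\qquad N\simeq1-\frac{GM}{r}\,,\qquad \sigma\simeq\frac1r\frac{d(GM)}{dt}\,.
\end{equation}
There is no counterpart of the force (\ref{fifth}). The role of $\sigma$ is to update the spatial metric to the current value of $GM$. For constant $G$, the full extrinsic curvature obeys $D_j(K^j{}_i-K\delta^j_i)=-\kappa j_i-2D_i(\sigma/N)$. Read as an Einstein equation, this assigns to the vacuum the energy flux $(2/\kappa)D_i(\sigma/N)$. Its radial component is $-\dot M/4\pi r^2$, which is just the supply needed to change the mass.

We can now put in numbers. Optical clocks give $\dot\mu/\mu=(-8\pm36)\times10^{-18}\,{\rm yr}^{-1}$ for $\mu=m_p/m_e$\,\cite{Lange}. Write $\gamma_s=3\nu_sH$, and take $\chi=H_0\simeq7\times10^{-11}\,{\rm yr}^{-1}$ today. At two standard deviations (\ref{noscreen}) implies
\begin{equation}
|\nu_p-\nu_e|\lesssim6\times10^{-7}\,,
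\end{equation}
whatever the matter distribution around the laboratory. The use of local measurements to bound the cosmic drift\,\cite{FS,FSN} is thereby justified within this theory. On the other hand, suppose that the mass ratio of two bodies drifts by at most $10^{-16}$ per year. Then (\ref{Eotvos}) gives $|a_1-a_2|<10^{-15}\,{\rm m\,s^{-2}}$, even in the extreme case $v\to1$. This is about $10^{-16}$ of the Earth's gravity, whereas MICROSCOPE reached a few times $10^{-15}$\,\cite{Microscope}. A drift could thus be found by clocks with no signal in free fall at the present precision.

\section{Structure formation with time evolving masses}

Consider linear perturbations of a reference cosmology with several dust species. In this section $\rho_s$ denotes a background density. We set
\begin{equation}
N=1+\alpha\,,\quad N_i=\partial_i\beta\,,\quad h_{ij}=a^2(1+2\zeta)\delta_{ij}\,,\quad P_{si}=m_s\partial_iv_s\,,
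\end{equation}
and write $\delta\rho=\sum\rho_s\delta_s$ and $\tk=k/a$. Equations (\ref{constraints}) and (\ref{lapse}) give
\begin{equation}\label{linconstr}
\tk^2\zeta=\frac\kappa2\,\delta\rho\,,\qquad \tk^2\beta=-\frac{3\kappa}2\sum_r\rho_rv_r\,,\qquad (\tk^2+\bar W)\,\alpha=-\frac\kappa2\,\delta\rho\,.
\end{equation}
The relative perturbation of $\cN_s$ is $\hat\delta_s=\delta_s+3\zeta$. By (\ref{W0}) and (\ref{linconstr}), $\sum\rho_s\hat\delta_s=(1+\bar W/\tk^2)\,\delta\rho$. Number conservation and the Hamiltonian (\ref{Hp}) give $d\hat\delta_s/dt=\tk^2(v_s-\beta)$ and $d(m_sv_s)/dt=-m_s\alpha$. We arrive at a closed system, valid for all $k\neq0$ and for running $G$:
\begin{equation}\label{linear}
\frac{d\hat\delta_s}{dt}=\tk^2v_s+\frac{3\kappa}{2}\sum_r\rho_rv_r\,,\qquad
\dot v_s+\gamma_sv_s=\frac{\kappa\,\tk^2}{2(\tk^2+\bar W)^2}\sum_r\rho_r\hat\delta_r\,.
\end{equation}
The momentum conjugate to $\hat\delta_s$ is $a^3\rho_sv_s$. There is none for $\zeta$, since the gravitational momentum $\sqrt hA^{ij}/2\kappa$ is traceless. Equations (\ref{linear}) are Hamilton's equations for
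\begin{equation}
{\cal H}_2=\frac{a^3}{2}\left[\tk^2\sum_s\rho_sv_s^2+\frac{3\kappa}{2}\Big(\sum_s\rho_sv_s\Big)^2\right]-\frac{a^3\kappa\,\tk^2}{4(\tk^2+\bar W)^2}\Big(\sum_s\rho_s\hat\delta_s\Big)^2 .
\end{equation}
The kinetic part is positive definite on all scales, so there is no ghost for either sign of the running. For a tensor mode $h_T$, Eq.\,(\ref{Adot}) gives $\ddot h_T+(3H-\gamma_G)\dot h_T+\tk^2h_T=0$. Gravitational waves thus travel at the speed of light.

Well inside the horizon, (\ref{linear}) reduces to
\begin{equation}\label{growth}
\ddot\delta_s+(2H+\gamma_s)\,\dot\delta_s=4\pi G(t)\sum_r\rho_r\delta_r\,.
\end{equation}
The sound speed vanishes, in contrast to (\ref{cs}). For constant $G$ and constant baryon mass, (\ref{growth}) corresponds to the conformal case of \cite{VCCDM}.

In the standard example we can solve (\ref{growth}) exactly for the total density contrast. Put $\lambda=3(1-\nu)$, $y=a^\lambda(\OLo-\nu)/\OMo$ and $\theta=d/d\ln a$. Then $4\pi G\bar\rho/H^2=-\dot H/H^2=\lambda/[2(1+y)]$, and the equation becomes
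\begin{equation}
(\theta-s_+)(\theta-s_-)\,\delta+y\,\theta(\theta+2+3\nu)\,\delta=0\,,
\end{equation}
with $s_\pm=\frac14\big[-1-9\nu\pm\sqrt{25-6\nu+81\nu^2}\,\big]$. This is a hypergeometric equation in $-y$, and its growing solution is
\begin{equation}\label{hyper}
\delta(a)\propto a^{s_+}\,{}_2F_1\!\left(\frac{s_+}{\lambda},\,\frac{s_++2+3\nu}{\lambda};\,1+\frac{s_+-s_-}{\lambda};\,-y\right).
\end{equation}
For $\nu=0$ we recover the familiar $a\,{}_2F_1(\frac13,1;\frac{11}6;-y)$. In the matter era the exponent is $s_+=1-\frac{12}{5}\nu+{\cal O}(\nu^2)$. The growth equation used for the same background in \cite{BPS} treats the vacuum as unperturbed, and gives instead $1-3\nu$. The two cases can in principle be told apart by growth data, and fits of $\nu$ made with one equation should not be carried over to the other.

\section{Conclusions}

The link between a running vacuum and time evolving masses, established in \cite{Sola} for a homogeneous universe, extends to a universe with structure. The action (\ref{action}) reproduces those cosmologies exactly, and it replaces their conservation law by the elliptic equation (\ref{sigma}). It requires the same initial data as GR and gives the same instantaneous force. The bounds (\ref{sigmabound}), (\ref{noscreen}) and (\ref{Eotvos}) hold at any density contrast. They show that the cosmic drift reaches the laboratory, while the accompanying violation of universal free fall is very small.

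The price is a preferred foliation, on which $N$ and $\sigma$ are fixed by elliptic equations. The existence theorem is local in time and restricted to analytic dust data. We have not proved well-posedness for data of finite regularity, nor the persistence of the foliation through gravitational collapse. The analysis is classical and the running functions are inputs, so it addresses neither their radiative stability nor the smallness of $\rL$. We have made no fit to cosmological data. Equations (\ref{linear}) and (\ref{hyper}) provide the late time predictions that such a fit would need.

\end{document}
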